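\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{BigThm}{Theorem}
\newtheorem{BigCor}[BigThm]{Corollary}
\renewcommand{\theBigThm}{\Alph{BigThm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
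\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Generators of class groups of ring class fields]{Cross-ratios of CM points and generators of class groups of ring class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11R29, 11G15, 11G18, 11F33}

\begin{abstract}
Let $H$ be the ring class field of an order in a CM extension $E$ of a fixed totally real field $F$, and let $D$ be the norm of the relative discriminant of the order. We prove that the class group of $H$ is generated by the primes lying over those primes of $F$ that are nonsplit in $E$ and have norm $O(D)$. In particular, it is generated by primes of norm $O((\log\Delta_H)^{4+\epsilon})$.

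For the Hilbert class field of an imaginary quadratic field of discriminant $-D$, the rational primes $p\le D$ suffice. This is a shorter range of rational primes than Bach's bound gives under the generalized Riemann hypothesis. The proof uses no information on zeros of $L$-functions. It is a descent in which the principal ideals are generated by cross-ratios of CM points on Shimura curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a totally real field of degree $d$, let $E/F$ be a totally imaginary quadratic extension, and let $\co=\co_F+\ff\co_E$ be an $\co_F$-order in $E$. Write $\fD$ for the discriminant of $\co$ over $\co_F$, and put $D=\norm(\fD)$. The \emph{ring class field} of $\co$ is the abelian extension $H/E$ with Galois group
\[
G=E^\times\bs \wh E^\times/\wh F^\times\wh\co^\times .
\]

\subsection{Motivation: small generators of class groups}

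Let $K$ be a number field with absolute discriminant $\Delta_K$. By Minkowski's theorem, $\Cl(K)$ is generated by the primes of norm at most $\Delta_K^{1/2}$. Under the generalized Riemann hypothesis (GRH), Bach \cite{Ba} replaced this bound by
\begin{equation}\label{bach}
12(\log\Delta_K)^2,
\end{equation}
and the constant has since been lowered \cite{GM}. It is a long-standing problem to prove bounds of this strength without hypotheses; see \cite{EV} for its role in computations. The classical analytic methods, as in \cite{Za}, give a power of $\Delta_K$.

Recent preprints approach the problem through the zeros of $L$-functions. Following \cite{OAI}, the papers \cite{Liu} and \cite{CW} announce zero-free half-planes $\mathrm{Re}(s)>\theta$ for finite order Hecke $L$-functions. Such a half-plane gives (\ref{bach}) with exponent $1/(1-\theta)$ in place of $2$, and this exponent is about $8$ for the value of $\theta$ in \cite{Liu}. The preprint \cite{ERH} claims GRH itself. We have not checked these preprints, and we use none of them.

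In this paper we settle the problem for the fields $H$, when generators are measured by the primes of $F$ beneath them. These fields have degree $D^{1/2+o(1)}$ for fixed $F$, so that Minkowski's bound is exponential in a power of $D$, while (\ref{bach}) is $D^{1+o(1)}$.

\subsection{Statement of the main results}

A prime of $F$ will be called split, inert, or nonsplit according to its behavior in $E$.

\begin{BigThm}\label{BigA}
There is a constant $c(F)$, depending only on $F$, such that $\Cl(H)$ is generated by the primes of $H$ lying over the nonsplit primes $\fp$ of $F$ with
\[
\norm(\fp)\le c(F)\cdot D .
\]
\end{BigThm}

For maximal orders over $\Q$ the constant can be made small.

\begin{BigThm}\label{BigB}
Let $H$ be the Hilbert class field of an imaginary quadratic field of discriminant $-D$. Then $\Cl(H)$ is generated by the primes over the nonsplit $p\le D$. If $D$ is prime to $6$, it is generated by the primes dividing $D$ together with the primes over the inert $p\le D/6$.
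\end{BigThm}

\begin{remark}
In the setting of Theorem \ref{BigB} we have $\log \Delta_H=|G|\log D$. Under GRH, Littlewood's estimate $|G|\gg \sqrt D/\log\log D$ shows that (\ref{bach}) is
\[
\gg D\,(\log D/\log\log D)^2 .
\]
Thus our range of rational primes is shorter than Bach's by an unbounded factor, and the theorems do not follow from (\ref{bach}) even if GRH is granted. On the other hand, a prime of $H$ over an inert $p$ has norm $p^2$. Measured by norms in $H$, our exponent is $4+\epsilon$, against Bach's conditional $2$.
\end{remark}

The primes of $H$ over inert primes generate $\Cl(H)$. We prove Theorem \ref{BigA} by constructing, for each large inert $\fp$, an element $\alpha\in H^\times$ whose factorization contains exactly one prime over $\fp$, to the first power, and otherwise only primes over smaller nonsplit primes. We choose a Shimura curve depending on $\fp$, and a Hecke correspondence $Z(m)$ on it. A bound of Sturm's type expresses the action of $Z(m)$ on the Jacobian through correspondences of smaller index. This relation produces a rational function, and $\alpha$ is the ratio of its values at two CM points.

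That such values have only small prime factors was discovered by Gross and Zagier \cite{GZ1,GZ2}. Their local calculations were extended to Shimura curves in \cite{Zh,YZZ}. Individual CM values in Hilbert class fields are factored in \cite{DL,Eh}, cross-ratios of CM points appear in \cite{GD}, and the idea of letting a height pairing take values in a class group is found in \cite{MT}. For our purpose nothing may be proved only up to a power, since $\Cl(H)$ is finite, and the primes over $\fp$ must be separated from one another. The choices made in Sections \ref{s:fields} and \ref{s:curves} meet both requirements.

In the proof of Theorem \ref{BigA} an auxiliary level structure keeps the CM points off the divisor. To obtain the constants of Theorem \ref{BigB} we drop it, and treat the resulting improper intersections with the obstruction section of Bruinier, Howard, and Yang \cite[Section 7.3]{BHY}.

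\subsection{Applications and further questions}

\begin{BigCor}
Fix $F$ and $\epsilon>0$.
\begin{enumerate}
\item The group $\Cl(H)$ is generated by primes of norm $O_{F,\epsilon}((\log\Delta_H)^{4+\epsilon})$.
\item Given $D$ and the ring of integers of $H$, the group $\Cl(H)$ can be computed in quantum polynomial time, unconditionally.
\end{enumerate}
\end{BigCor}

\begin{proof}
The Artin map of $H/E$ kills $\wh F^\times$, so a prime of $H$ over a nonsplit $\fp$ has norm at most $\norm(\fp)^2$. The Brauer--Siegel theorem in degree $2d$ and the class number formula for orders give $\log\Delta_H\gg |G|\gg_{F,\epsilon}D^{1/2-\epsilon}$. This proves (1). The set $S$ of primes of $H$ over the rational primes up to $c(F)D$ therefore has size polynomial in $\log\Delta_H$. The algorithm of Biasse and Song \cite{BS} computes the $S$-units in polynomial time, and $\Cl(H)$ is the quotient of $\Z^S$ by their divisors.
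\end{proof}

We do not estimate $c(F)$ in terms of $F$. The method depends on the dihedral structure of $\Gal(H/F)$, and we do not know how to apply it to other families, such as the real cyclotomic fields.

\subsection{Notation and conventions}

A hat denotes tensor product with $\wh\Z$, a subscript $v$ the component at $v$, and a superscript $v$ the components away from $v$. We identify finite places of $F$ with prime ideals. The absolute norm is $\norm$, the different of $F$ is $\partial$, and $F^+$ is the group of totally positive elements. We write $E^1$ and $\wh E^1$ for the groups of elements with $z\bar z=1$. The constants $c_1,c_2,c_3$ depend only on $F$.

\section{Ring class fields}\label{s:fields}

This section collects the class field theory that we need, and attaches an auxiliary integer to each large inert prime.

\subsection{Elements of norm one}

For each $v$ write $\co_v=\co_{F,v}[\omega_v]$, and let $\delta\in\wh E^\times$ have components $\omega_v-\bar\omega_v$. Then $\delta^2$ generates $\wh\fD$, and the dual of $\wh\co$ under the trace form of $E/F$ is $\delta^{-1}\wh\co$. Put
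\[
K^1=\{z\in\wh\co: z\bar z=1,\ z\equiv1 \bmod \delta\wh\co\}.
\]

\begin{lemma}\label{lem:90}
The map $t\mapsto \bar t/t$ induces an isomorphism $G\cong E^1\bs\wh E^1/K^1$. If $D>4^d$ then $E^1\cap K^1=\{1\}$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, the first claim amounts to saying that $\wh\co^\times$ maps onto $K^1$. It maps into $K^1$ because $t\equiv\bar t\bmod\delta$. Conversely, let $z\in K^1_v$. The $\co_{F,v}$-module $\{t\in\co_v:t=z\bar t\}$ is free of rank one; let $t_0$ be a generator. For $a\in\delta_v^{-1}\co_v$ this module contains
\[
a+z\bar a=\tr(a)+(z-1)\bar a .
\]
If $b_1,b_2$ is a basis of $\co_v$ with dual basis $a_1,a_2$, then $\sum b_ia_i=1$ and $\sum b_i\bar a_i=0$. Hence $1=\sum b_i(a_i+z\bar a_i)\in t_0\co_v$. Thus $\bar t_0$ is a unit mapping to $z$.

An element $\zeta\in E^1\cap K^1$ is an algebraic integer with all absolute values $1$. If $\zeta\ne1$ then $D\le\norm_{E/\Q}(1-\zeta)\le4^d$.
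\end{proof}

\subsection{Inert primes}

An inert prime $\fp\nmid\ff$ is unramified in $H$, and $\fp\co_E$ splits completely. Thus $G$ permutes the primes of $H$ over $\fp$ simply transitively.

\begin{lemma}\label{lem:inert}
The primes of $H$ over the inert primes $\fp\nmid\ff$ generate $\Cl(H)$.
\end{lemma}

\begin{proof}
Let $H'$ be the maximal unramified abelian extension of $H$ in which all these primes split completely. It is Galois over $F$. By the Chebotarev theorem, every $s\in\Gal(H'/F)$ that is nontrivial on $E$ is a Frobenius element over an inert $\fp\nmid\ff$, and so $s^2=1$. It follows that $s$ acts on $\Gal(H'/E)$ by inversion, that this group is abelian, and that the transfer $\Gal(H'/F)\to\Gal(H'/E)$ is trivial. The Artin map of $H'/E$ therefore kills $\wh F^\times$.

As $H'/H$ is unramified, this map also kills $\wh\co^\times\cap\co_{E,w}^\times$ for each finite place $w$ of $E$. These groups and $\wh\co_F^\times$ generate $\wh\co^\times$ topologically: at a split place, use $(a,b)=(a/b,1)(b,b)$. Hence $H'=H$.
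\end{proof}

\subsection{An auxiliary integer}

\begin{lemma}\label{lem:n}
There is a constant $c_1\ge105^d$ such that for every inert $\fp$ with $\norm(\fp)>c_1D$ one can find $n\in\co_F\cap F^+$ and an ideal $\fn$ with $n\co_F=\fp\fn$ and the following properties.
\begin{enumerate}
\item $n\equiv-1\bmod105\fD$.
\item $\fn$ is either a split prime, or the product of a split prime and an inert prime of norm at most $c_1D$.
\item If $\lambda\in E$ and $n'=n+1-\lambda\bar\lambda$ lies in $\fn\cap F^+$, then either $n'=n$ or $\norm(n')<\norm(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\fm=105\fD$. Every narrow ray class modulo $\fm$ contains an integral ideal of norm $O_F(\norm(\fm))$. Indeed, take an integral $\fa$ in the inverse class, and a totally positive $a\in\fa$ with $a\equiv1\bmod\fm$ whose conjugates are $O_F(\norm(\fa\fm)^{1/d})$; then $a\fa^{-1}$ will do. The quadratic character $\eta$ of $E/F$ is a nontrivial character of this ray class group. So for suitable $c_1$ there is an inert prime $\fq\nmid\fm$ of norm at most $c_1D$.

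Choose a totally positive $n_0\equiv-1\bmod\fm$, and $e\in\{0,1\}$ with $\eta(n_0\fp^{-1}\fq^{-e})=1$. The infinitely many primes $\fr$ in the narrow ray class of $n_0\fp^{-1}\fq^{-e}$ are split. For each of them, put $\fn=\fq^e\fr$. Then $\fp\fn$ has a totally positive generator $n$ satisfying (1). After multiplying $n$ by a totally positive unit congruent to $1$ modulo $\fm$, the ratio of any two of its conjugates $n_\sigma$ is at most a constant $\kappa\ge1$ that does not depend on $\fr$. Take $\norm(\fr)>(d\kappa)^d$.

For (3), suppose that $x=n-n'=\lambda\bar\lambda-1$ is nonzero. It lies in $\fn$ and all its conjugates are at least $-1$, so one of them exceeds $d\kappa$. Hence $\sum_\sigma x_\sigma/n_\sigma>0$, and
\[
\frac{\norm(n')}{\norm(n)}=\prod_\sigma\Big(1-\frac{x_\sigma}{n_\sigma}\Big)\le\exp\Big(-\sum_\sigma \frac{x_\sigma}{n_\sigma}\Big)<1.\qedhere
\]
\end{proof}

\section{Congruences of Hilbert modular forms}

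Here we extend the theorem of Sturm \cite{St} to Hilbert modular forms; see \cite{BP} for real quadratic fields. We need a bound that holds at every prime $\ell$ and is linear in the level, since the size of $\fn$ is not under control.

\subsection{Forms of fixed level}

Fix a valuation ring of $\overline\Q$ over a prime $\ell$. All modular forms are holomorphic and of parallel weight, and we write $q^m=e^{2\pi i\tr(m\tau)}$. Call a form $\sum a(m)q^m$ \emph{primitive} if its coefficients lie in a number field and in the valuation ring, and its reduction is nonzero.

The \emph{order} $\ord(f)$ of a nonzero series over the residue field is the least $\tr_{F/\Q}(m)$ for which $q^m$ occurs. It is additive in products, because the parts of least trace lie in the group ring of a torsion-free abelian group. The order of a primitive form is that of its reduction. It is nonnegative.

\begin{lemma}\label{lem:fixed}
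For each congruence subgroup $\Gamma\subset\SL_2(F)$ there is a constant $C$, independent of $\ell$, such that $\ord(\Phi)\le Ck$ for every primitive form $\Phi$ of weight $2k>0$ on $\Gamma$.
\end{lemma}

\begin{proof}
Let $a_0=0$, and let $a_1,\dots,a_d\in\co_F$ have $\Q$-linearly independent squares. Choose an integer $b$ so large that each $a_i$ is the unique minimum point of $\tr(x^2)$ on $a_i+b\co_F$. The series
\[
f_i=\Big(\sum_{x\in a_i+b\co_F}q^{x^2}\Big)^4,\qquad 0\le i\le d,
\]
are forms of weight $2$ on a congruence subgroup $\Gamma'\subset\Gamma$. The part of $f_i$ of least trace is $q^{4a_i^2}$, so distinct monomials of degree $e$ in the $f_i$ begin with distinct powers of $q$. Consequently, if $P$ is a nonzero homogeneous polynomial of degree $e$ over the residue field, then
\begin{equation}\label{monomials}
P(f_0,\dots,f_d)\ne0,\qquad \ord P(f_0,\dots,f_d)\le 4e\max_i\tr(a_i^2).
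\end{equation}

The space of forms of weight $4rk$ on $\Gamma'$ has dimension $O((rk)^d)$; see \cite{Fr}. For $0\le i\le r$ it contains the product of $\Phi^i$ with each monomial of degree $(2r-i)k$ in $f_0,\dots,f_d$. There are at least $(r+1)(rk)^d/d!$ such products. For some $r$ depending only on $\Gamma'$, we thus have a nontrivial relation
\[
\sum_{i=0}^r\Phi^iP_i(f_0,\dots,f_d)=0,\qquad \deg P_i=(2r-i)k.
\]
We may take its coefficients to be algebraic, in the valuation ring, and not all in the maximal ideal. Reduce the relation, and let $i$ be minimal with $P_i\neq0$. Then $P_i(f_0,\dots,f_d)$ is the product of $\Phi$ and a series of nonnegative order. Now apply (\ref{monomials}).
\end{proof}

\subsection{Dependence on the level}

For a fractional ideal $\fb$, let $\Gamma_\fb$ be the group of $\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)\in\SL_2(F)$ with $a,a'\in\co_F$, $b\in\fb^{-1}$, and $c\in\fb$.

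\begin{proposition}\label{prop:sturm}
Let $\fN$ be an integral ideal, and let $\Gamma\subset\Gamma_\fb$ be a subgroup of finite index $I$ whose elements all satisfy $b\in\fN\fb^{-1}$. Let $g=\sum_{m\in F^+}a(m)q^m$ be a primitive form of weight $2$ on $\Gamma$, and assume that $g|\gamma$ is a scalar multiple of a primitive form for every $\gamma\in\Gamma_\fb$. Then $a(m)$ is a unit for some $m$ with
\[
\norm(m)\le c_2\norm(\fb)\big(I/\norm(\fN)\big)^d .
\]
\end{proposition}

\begin{proof}
The substitution $\tau\mapsto\tau/\xi$, with $\xi\in F^+$, divides $\fb$ and all exponents $m$ by $\xi$. We may therefore assume that $\fb$ lies in a fixed set of representatives of the narrow class group.

Let $\Phi$ be the product of primitive multiples of the forms $g|\gamma$, for $\gamma\in\Gamma\bs\Gamma_\fb$. It is primitive of weight $2I$ on $\Gamma_\fb$. The translations by $\fb^{-1}/\fN\fb^{-1}$ give $\norm(\fN)$ of the factors, and each of these has the same order as $g$. By Lemma \ref{lem:fixed},
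\[
\norm(\fN)\ord(g)\le\ord(\Phi)\le CI .
\]
The claim follows from $\norm(m)\le(\tr(m)/d)^d$.
\end{proof}

\section{Divisors on Shimura curves}\label{s:curves}

In this section we attach a Shimura curve to an inert prime, and find a relation among Hecke correspondences on it. Until the end of Section \ref{ss:factor} we assume that $D>4^d$, and fix $\fp$, $n$, and $\fn$ as in Lemma \ref{lem:n}.

\subsection{A quaternionic lattice}

Let $B'=E\oplus Ej'$ be the quaternion algebra with $j'^2=-n$ and $j'z=\bar zj'$ for $z\in E$. It is totally definite and ramified at $\fp$. Let $B$ be the algebra obtained by changing its invariants at $\fp$ and at one real place. We may embed $E$ in $B$ and write
\[
\wh B=\wh E\oplus\wh Ej,\qquad jz=\bar zj,\qquad j^2=u,
\]
where $u_\fp=1$ and $u_v=-n$ for $v\ne\fp$. The reduced norm, denoted $Q$ on every quaternion algebra, is $Q(\lambda+\mu j)=\lambda\bar\lambda-u\mu\bar\mu$. Define
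\begin{align*}
L&=\{\lambda+\mu j:\ \lambda,\mu\in\wh\co,\ \lambda\equiv\mu\bmod\delta\wh\co\},\\
\Omega&=\{\lambda+\mu j\in L:\ \lambda\equiv1\bmod105\wh\co,\ \ \mu_v\in\co_v^\times\text{ for all }v\mid105\}.
\end{align*}
The set $\Omega$ is a union of cosets of $105L$. It is stable under conjugation by $\wh F^\times\wh\co^\times$, which fixes $\lambda$ and multiplies $\mu$ by an element of $K^1$. For $v\nmid105\fD\fn$, the set $\Omega_v=L_v$ is a maximal order in $B_v\cong M_2(F_v)$ containing $\co_{E,v}$.

\begin{lemma}\label{lem:lattice}
Let $L^\vee$ be the dual of $L$ for the $\wh F$-bilinear form attached to $Q$. Then $Q(L)\subset\wh\fD$ and $Q(L^\vee)\subset(\fD\fn)^{-1}\wh\co_F$.
\end{lemma}

\begin{proof}
If $v\nmid\fD$ then $L_v=\co_v\oplus\co_vj$ and $L_v^\vee=\co_v\oplus u_v^{-1}\co_vj$, and both claims are clear. Let $v\mid\fD$. Then $u_v\equiv1\bmod\fD_v$, and $\lambda\equiv\mu\bmod\delta_v$ implies $\lambda\bar\lambda\equiv\mu\bar\mu\bmod\fD_v$. Hence $Q(L_v)\subset\fD_v$. The lattice $\co_v\oplus\co_vj$ has Gram determinant $\fD_v^2$, and $L_v$ has index ideal $\fD_v$ in it. So $L_v$ has Gram determinant $\fD_v^4$, and is unimodular for $\delta_v^{-2}Q$. Thus $L_v^\vee=\fD_v^{-1}L_v$.
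\end{proof}

\subsection{Hecke correspondences}

Let $\cE$ be the group of units of $\co_F$ congruent to $1$ modulo $105$. Note that $\cE\Omega=\Omega$.

\begin{definition}
A compact open subgroup $U_0\subset\wh B^\times$ is \emph{admissible} if
\[
U_0\Omega U_0=\Omega,\qquad F^\times\cap U_0\subset\cE,\qquad F^\times\cap Q(U_0)\subset\cE^2 .
\]
\end{definition}

By Chevalley's theorem \cite{Ch}, a finite index subgroup of $\co_F^\times$ contains a congruence subgroup of level prime to any given $v$. Hence if $U_{0,v}$ stabilizes $\Omega_v$ on both sides, then $U_{0,v}U_0^v$ is admissible for all sufficiently small $U_0^v$.

Given an admissible $U_0$, put $U=\cE U_0$, and let $U^1$ be the kernel of $Q$ on $U$. Then
\begin{equation}\label{units}
F^\times\cap U=\cE,\qquad F^\times\cap Q(U)=\cE^2 .
\end{equation}
Let $X=X_U=X_{U_0}$ be the Shimura curve over $F$ with complex points
\[
B^\times\bs(\C\smallsetminus\R)\times\wh B^\times/U,
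\]
completed by cusps if $B=M_2(\Q)$. The geometric component containing $[z,g]$ is given by the class of $Q(g)$ in $F^+\bs\wh F^\times/Q(U)$, for $z$ in the upper half plane.

For $m\in F^+$ put $\Omega_m=\{h\in\Omega:Q(h)=m\}$, and define
\[
Z(m)[z,g]=\sum_{h\in\Omega_m/U^1}[z,gh].
\]
This is the Hecke correspondence of the compact set $\Omega_mU=U\Omega_mU$. It is defined over $F$, and preserves each geometric component.

\begin{lemma}\label{lem:level}
Let $U_0'\subset U_0$ be admissible, and let $\pi:C'\to C$ be the induced map between geometric components of $X_{U'}$ and $X_U$. On divisors of $C'$ we have $Z(m)=\pi^*Z(m)\pi_*$.
\end{lemma}

\begin{proof}
Since $F^\times\cap U\subset U'$, the pullback of $[z,gh]$ to $X_{U'}$ is the sum of the points $[z,ghk]$ with $k\in U/U'$. Such a point lies on the same component as $[z,g]$ if and only if $Q(k)\in F^+Q(U')$. By (\ref{units}), this means $k\in U^1U'$. The terms that remain are therefore indexed by $U^1/U'^1$.
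\end{proof}

In particular, whether a linear combination of the $Z(m)$ annihilates the Jacobians of all geometric components does not depend on the admissible level.

\subsection{A linear relation}

For a Schwartz function $\varphi$ on $\wh B$, invariant under $h\mapsto u_1hu_2^{-1}$ whenever $u_1,u_2\in U$ have equal norms, put
\[
Z(m,\varphi)[z,g]=\sum_{h\in Q^{-1}(m)/U^1}\varphi(h)[z,gh].
\]
By (\ref{units}) and strong approximation, on the square of a geometric component this is the weighted special divisor of index $m$ for the quadratic space $(B,Q)$. We use the following form of the modularity of these divisors; see \cite{KM}, \cite{Sh}, and \cite[Chapters 3 and 4]{YZZ}. If $\Lambda$ is a linear form on $\End(H_1(X(\C),\Q))$, then
\[
g_\varphi=\sum_{m\in F^+}\Lambda(Z(m,\varphi))\,q^m
\]
is a Hilbert modular form of weight $2$, and
\begin{equation}\label{weil}
g_\varphi|\gamma=g_{\omega(\gamma)^{-1}\varphi}\qquad\text{for }\gamma\in\SL_2(F).
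\end{equation}
Here $\omega$ is the Weil representation of $\SL_2(\wh F)$ for the standard additive character, whose conductor is $\partial^{-1}$.

\begin{proposition}\label{prop:relation}
As an endomorphism of $H_1(X(\C),\Z)$, every $Z(m_0)$ is a $\Z$-linear combination of those $Z(m)$ with
$\norm(m)\le c_3D\norm(\fn)$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the characteristic function of $\Omega$, and put $\fN=105^2\fn$ and $\fb=\fN\fD\partial$. By Lemma \ref{lem:lattice}, $\varphi$ is fixed by the upper unipotent matrices with entry in $(\fD\partial)^{-1}\wh\co_F$. Its Fourier transform is supported on $(105\partial)^{-1}L^\vee$, so $\varphi$ is also fixed by the lower unipotent matrices with entry in $\wh\fb$. Since $Q$ has square discriminant, $\varphi$ is fixed by $\mathrm{diag}(a,a^{-1})$ for $a\in\wh\co_F^\times$ with $a\equiv1\bmod105$. At each place these matrices generate the local completion of
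\[
\Gamma=\left\{\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)\in\Gamma_\fb:\ b\in\fN\fb^{-1},\ a\equiv1\bmod105\right\}.
\]
Thus $g_\varphi$ is a form on $\Gamma$. As $\fn$ has at most two prime factors, $[\Gamma_\fb:\Gamma]=O_F(\norm(\fN))$.

Let $\mathbb{T}$ be the $\Z$-span of all the $Z(m)$, a free abelian group of finite rank. Let $\Lambda:\mathbb{T}\to\Z$ be nonzero modulo a prime $\ell$, and extend it to a rational linear form on all endomorphisms. Then $g_\varphi$ is primitive. Each $\omega(\gamma)^{-1}\varphi$ takes finitely many values, all algebraic. By (\ref{weil}), the coefficients of $g_\varphi|\gamma$ lie in a number field and have bounded denominators. Proposition \ref{prop:sturm} now gives an $m$ with $\norm(m)\le c_3D\norm(\fn)$ and $\ell\nmid\Lambda(Z(m))$. Hence the $Z(m)$ in this range span $\mathbb{T}/\ell\mathbb{T}$ for every $\ell$, and so they span $\mathbb{T}$.
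\end{proof}

Assume from now on that
\begin{equation}\label{large}
\norm(\fp)>\max(c_1,c_3)\cdot D .
\end{equation}
Applying the proposition to $m_0=n+1$, we fix a finite sum
\begin{equation}\label{T}
T=Z(n+1)-\sum_{\norm(m)\le c_3D\norm(\fn)}a_mZ(m),\qquad a_m\in\Z,
\end{equation}
that annihilates the Jacobian of every geometric component of $X$.

\section{Complex multiplication points}

In this section we define the cross-ratio $\alpha$, and study how the CM points that enter into it reduce at finite places.

\subsection{Definition of the cross-ratio}

Let $z_0$ be the fixed point of $E^\times$ in the upper half plane, and write $[g]=[z_0,g]$. By Shimura's reciprocity law these points are algebraic, and $\Gal(\overline\Q/E)$ acts by $[g]\mapsto[sg]$, where $s\in\wh E^\times$ corresponds to the Galois element under the suitably normalized Artin map.

Let $\eps_3\in\wh F^\times$ be $-1$ at the places over $3$ and $1$ elsewhere, and define $\eps_5$ likewise. These elements are central and have reduced norm $1$. For $t\in\wh E^\times$, there is a function $\Psi_t$ over $\overline\Q$ on the component containing $[t]$ with
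\[
\dv(\Psi_t)=T([t]-[t\eps_5]).
\]
It is unique up to a scalar. Define
\[
\alpha(t)=\frac{\Psi_t([t])}{\Psi_t([t\eps_3])}.
\]
To study $\alpha(t)$ we must compare the points
\begin{equation}\label{pairs}
x=[t\eps],\quad y=[t\eps'h],\qquad \eps\in\{1,\eps_3\},\quad\eps'\in\{1,\eps_5\},\quad h\in\Omega_m .
\end{equation}
The condition on $\mu$ in the definition of $\Omega$ shows that
\begin{equation}\label{disjoint}
E_v\cap\Omega_v=\emptyset\qquad\text{for every }v\mid105.
\end{equation}
An equality $x=y$ would give an element of $E^\times\cap\eps\eps'hU\subset\eps\eps'\Omega$. Hence $x\ne y$, and $\alpha(t)\in\overline\Q^\times$. By Lemma \ref{lem:level} the functions $\Psi_t$ are compatible with pullback, so $\alpha(t)$ does not depend on the admissible level.

\begin{proposition}\label{prop:field}
The number $\alpha=\alpha(1)$ lies in $H^\times$. The number $\alpha(t)$ depends only on the class of $t$ in $G$, and is the corresponding conjugate of $\alpha$.
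\end{proposition}

\begin{proof}
Since $T$ is defined over $F$, a Galois element corresponding to $s$ sends $\alpha(t)$ to $\alpha(st)$. Clearly $\alpha(t)$ is invariant under $E^\times$. If $k\in\wh F^\times\wh\co^\times$ then $k^{-1}\Omega k=\Omega$. So $k^{-1}U_0k$ is admissible, and right translation by $k$ is an isomorphism $X_U\to X_{k^{-1}Uk}$ that respects every $Z(m)$. Therefore $\alpha(tk)=\alpha(t)$.
\end{proof}

\subsection{Reduction of CM points}

Fix a place $w$ of $\overline\Q$ over a prime $v$ of $F$, and normalize $\ord_w$ to extend $\ord_v$. Let $U_0=U_{0,v}U_0^v$ with $U_0^v$ sufficiently small. We use two standard descriptions of the reduction of the points $[g]$ on the integral models of Carayol \cite{Ca} (of \cite{KaM} for modular curves). See \cite[Section 5]{Zh}, \cite[Section 3]{CV}, and \cite[Chapter 8]{YZZ}. The multiplicity formula comes from Gross \cite{Gr}.

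\smallskip
\noindent\textbf{The ordinary case.} Suppose that $v$ is split and that $U_{0,v}\subset\GL_2(F_v)$ is a principal congruence subgroup. Over the integers of a finite extension of $F_v$, each geometric component of $X$ has a proper flat model with these properties.
\begin{enumerate}
\item[(O1)] The point $[g]$ reduces to a smooth point of the special fiber. The irreducible component through it depends only on the geometric component of $[g]$ and on the class of $g_v$ in $P\bs\GL_2(F_v)/U_{0,v}$, for a Borel subgroup $P\supset E_v^\times$.
\item[(O2)] If $[g_1]$ and $[g_2]$ have the same reduction, then $\gamma g_1^v\in g_2^vU_0^v$ for some $\gamma\in E^\times$.
\end{enumerate}

\smallskip
\noindent\textbf{The supersingular case.} Suppose that $v$ is inert, that $B_v$ is split, and that $U_{0,v}$ is a maximal compact subgroup containing $\co_{E,v}^\times$. Then $X$ has a smooth proper model. Let $B(v)\supset E$ be the totally definite algebra that is ramified at $v$ and agrees with $B$ at the other finite places. Write its elements as $\gamma=\lambda+\gamma^-$, with $\lambda\in E$ and $\gamma^-$ orthogonal to $E$. There is an identification $\wh{B(v)}{}^v=\wh B^v$, which is the identity on $E$, with these properties.
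\begin{enumerate}
\item[(S1)] The points $[g_1]$ and $[g_2]$ have the same reduction if and only if some $\gamma\in B(v)^\times$ satisfies $\gamma g_1^v\in g_2^vU_0^v$ and $\ord_vQ(\gamma)=\ord_vQ(g_2g_1^{-1})$.
\item[(S2)] If in addition the points are distinct and $g_{1,v},g_{2,v}\in E_v^\times U_{0,v}$, their intersection multiplicity is
\[
\tfrac12\big(1+\ord_vQ(\gamma^-)-\ord_vQ(\gamma)\big).
\]
\end{enumerate}

\subsection{Split primes}

\begin{proposition}\label{prop:split}
If $v$ is split then $\ord_w\alpha(t)=0$.
\end{proposition}

\begin{proof}
Choose an admissible level as in the ordinary case. Since $\eps_3$ is central, (O1) shows that $[t]$ and $[t\eps_3]$ reduce to smooth points of one irreducible component. Scale $\Psi_t$ to be a unit at its generic point. There is a place over $105$ other than $v$, so by (O2) and (\ref{disjoint}) no pair (\ref{pairs}) has the same reduction. Hence $\Psi_t$ takes unit values at both points.
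\end{proof}

\subsection{Inert primes}

Let $v\nmid105\fD\fn$ be inert, and take $U_{0,v}=L_v^\times$. The special fiber of a geometric component is irreducible, and so
\begin{equation}\label{intersection}
\ord_w\alpha(t)=\big([t]-[t\eps_3]\big)\cdot T\big([t]-[t\eps_5]\big),
\end{equation}
where the right side is an intersection number on the smooth model.

\begin{lemma}\label{lem:decomp}
Suppose that a pair (\ref{pairs}) has the same reduction at $w$. Then there is a $\gamma=\lambda+\gamma^-\in B(v)$ with $t^{-1}\gamma t\in\eps\eps'hU^1$ away from $v$, such that
\[
m=\lambda\bar\lambda+Q(\gamma^-),\qquad \lambda\in\co,\qquad \lambda\equiv\eps\eps'\bmod105\wh\co,\qquad Q(\gamma^-)\in v\fn\cap F^+ .
\]
\end{lemma}

\begin{proof}
Take $\gamma$ as in (S1). Then $Q(\gamma)/m\in F^\times\cap Q(U_0)\subset\cE^2$. After multiplying $\gamma$ by an element of $\cE$ we have $Q(\gamma)=m$, and $t^{-1}\gamma t\in\eps\eps'hU^1\subset\eps\eps'\Omega$ away from $v$.

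Conjugation by $t$ changes neither $\lambda$ nor $Q(\gamma^-)$. The conditions on these two numbers away from $v$ thus follow from the definition of $\Omega$. By (\ref{disjoint}) we have $\gamma^-\neq0$, so $Q(\gamma^-)$ is totally positive. Finally, $B(v)$ is ramified at the inert prime $v$. Hence $\ord_vQ(\gamma^-)$ is odd, while $\ord_v(\lambda\bar\lambda)$ is even. The sum $m$ is integral, so $\lambda\in\co_v$ and $\ord_vQ(\gamma^-)\ge1$.
\end{proof}

\section{The descent}

We now factor $\alpha$ and deduce Theorem \ref{BigA}.

\subsection{Factorization of the cross-ratio}\label{ss:factor}

\begin{theorem}\label{thm:descent}
Assume $D>4^d$, and let $\fp$ be an inert prime satisfying (\ref{large}). Then
\[
\alpha\co_H=\fP\cdot\mathfrak{C},
\]
where $\fP$ is a prime over $\fp$, and the fractional ideal $\mathfrak C$ is supported over nonsplit primes of $F$ of norm less than $\norm(\fp)$.
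\end{theorem}

\begin{proof}
Split primes do not occur, by Proposition \ref{prop:split}. The nonsplit primes dividing $105\fD\fn$ have norm at most $c_1D$. It remains to consider the inert $v\nmid105\fD\fn$, of which $\fp$ is one. Suppose that a pair (\ref{pairs}) contributes to (\ref{intersection}). Let $\gamma$ be as in Lemma \ref{lem:decomp}, and put $n'=Q(\gamma^-)$. Then
\begin{equation}\label{size}
\norm(v)\norm(\fn)\le\norm(n')\le\norm(m).
\end{equation}

\emph{Step 1.} If $m$ is one of the indices in the sum in (\ref{T}), then (\ref{size}) gives $\norm(v)\le c_3D<\norm(\fp)$. Let $m=n+1$. If $n'\ne n$, Lemma \ref{lem:n}(3) gives $\norm(n')<\norm(\fp)\norm(\fn)$, and again $\norm(v)<\norm(\fp)$. If $n'=n$ then $v\fn$ divides $\fp\fn$, and $v=\fp$. This proves the claim away from $\fp$, and shows that all contributions at $\fp$ have $m=n+1$ and $n'=n$.

\emph{Step 2.} Let $v=\fp$, so that $B(v)=B'$. For any contribution we have $\lambda\bar\lambda=1$, so $\lambda$ is a root of unity. As $\lambda\equiv1\bmod7$, it equals $1$. The congruences modulo $3$ and $5$ then force $\eps=\eps'=1$. Thus
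\begin{equation}\label{gamma}
\gamma=1+\mu j',\qquad \mu\in E^1,\qquad t^{-1}\gamma t\in\Omega^\fp .
\end{equation}
Since $n+1$ is a unit at $\fp$, the component $h_\fp$ lies in $U_{0,\fp}$, and the coset $hU^1$ is determined by $\gamma$. Conversely, any $\gamma$ as in (\ref{gamma}) gives a contributing coset: complete $t^{-1}\gamma t$ by an element of $U_{0,\fp}$ of norm $n+1$. By (S2), each contributing coset adds $\frac12(1+\ord_\fp n)=1$ to (\ref{intersection}).

\emph{Step 3.} The identification of $B'$ and $B$ away from $\fp$ sends $j'$ to $\xi j$, where $\xi\bar\xi=1$. Put $\xi_\fp=1$. Then
\[
t^{-1}\gamma t=1+\mu\,\xi\,(\bar t/t)\,j
\]
away from $\fp$. Since $K^1_\fp=E_\fp^1$, the last condition in (\ref{gamma}) is equivalent to $\mu\xi\bar t/t\in K^1$. By Lemma \ref{lem:90}, this has a solution $\mu\in E^1$ for exactly one class $t\in G$, and the solution is unique.

We conclude that $\ord_w\alpha(t)$ is $1$ for one class $t$ and $0$ for all others. By Proposition \ref{prop:field}, these numbers are the valuations of $\alpha$ at the primes of $H$ over $\fp$.
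\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{BigA}]
Suppose $D>4^d$, and put $c=\max(c_1,c_3)$. Let $\mathcal C\subset\Cl(H)$ be generated by the primes over the nonsplit primes of norm at most $cD$. This subgroup is stable under $G$. A nonsplit $\fp$ of larger norm is inert and prime to $\ff$. By Theorem \ref{thm:descent} and induction on $\norm(\fp)$, one prime over $\fp$ lies in $\mathcal C$, and hence all of them do. Lemma \ref{lem:inert} gives $\mathcal C=\Cl(H)$.

For a given $F$ there are only finitely many pairs $(E,\co)$ with $D\le4^d$. By Lemma \ref{lem:inert} they are covered after enlarging $c$.
\end{proof}

\section{Imaginary quadratic fields}

In this section we prove Theorem \ref{BigB}. The descent is the same as before, but we work on a modular curve, use the cusps as two of the four points, and allow improper intersections.

\subsection{The modular function}

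Let $F=\Q$ and $\co=\co_E$. We may assume $D>4$, as otherwise $\Cl(H)$ is trivial. Fix an inert prime $p>D/6$. Choose a prime $M>D$ with $Mp\equiv-1\bmod D$, and put
\[
m=(Mp+1)/D .
\]
The quadratic character of $E$ is odd, so $M\co=\fm\bar\fm$ splits. By Sturm's theorem \cite{St}, used as in Proposition \ref{prop:relation}, there is an integral combination of classical Hecke correspondences
\[
T=\sum_ia_iT_i=T_m+\sum_{i\le(M+1)/6}a_iT_i
\]
that annihilates $J_0(M)$. Note that $m>(M+1)/6$, and that all indices are prime to $M$. Let $A$ be an elliptic curve with complex multiplication by $\co$, and let $x=(A,A[\fm])\in X_0(M)(H)$. Let $\Psi$ be the function over $H$ with
\[
\dv(\Psi)=T(x-0),\qquad\Psi(\infty)=1,
\]
where $0$ and $\infty$ are the cusps.

Let $w$ be a prime of $H$ of residue characteristic $\ell$, and let $\bar x$ be the reduction of $x$. We claim that $\Psi$ is a unit at the generic point of the component through $\bar x$. This holds for the component through $\infty$, because the closure of $\dv(\Psi)$ does not meet that cusp. The only other case is that $\ell=M$ and $\bar x$ lies on the component through $0$. Then all of $\dv(\Psi)$ reduces to smooth points of that component, so it has degree zero on each component of a regular model. The vertical part of the divisor of $\Psi$ is therefore a multiple of the whole fiber, and this multiple is zero.

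Let $W$ be the completion of the maximal unramified extension of $\co_{H,w}$. The point $x$ comes from a $W$-point of the moduli stack, which is smooth there; see \cite[Chapter III]{GZ2}. Write the deformation ring of $\bar x$ as $W[[s]]$, with universal object $x_s$ and $x_0=x$. For $\phi\in\End(\bar x)$ of degree prime to $M$, the locus where $\phi$ lifts to an isogeny $x\to x_s$ is finite and flat over $W$ \cite[Section 6.8]{KaM}. It is thus defined by one equation $f_\phi$. Comparing divisors, we obtain
\begin{equation}\label{product}
\Psi=(\text{unit})\cdot\prod_{\phi\in\End(\bar x)/\{\pm1\}}f_\phi^{\,a_{\deg\phi}},
\end{equation}
where only those $\phi$ with $a_{\deg\phi}\ne0$ are included. We have $f_\phi(0)=0$ if and only if $\phi\in\co$.

Let $k$ be the order of $\Psi$ at $x$. Let $\mathcal L$ be the $\co_H$-lattice in the cotangent line at $x$ that is generated at each $w$ by $ds$. The leading term of $\Psi$ at $x$ is a nonzero rational section of $\mathcal L^{\otimes k}$, and (\ref{product}) computes its divisor.

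\subsection{The improper factors}

\begin{lemma}\label{lem:improper}
If $\lambda\in\co$ has norm prime to $M$, then $f_\lambda'(0)\in\bar\lambda W^\times$.
\end{lemma}

\begin{proof}
If $\ell=M$, then $\lambda$ is a unit in $W$ and the locus $f_\lambda=0$ is the section $s=0$. Let $\ell\ne M$. As in \cite[Section 7.3]{BHY}, we compute the obstruction to deforming $\lambda$ over $W[s]/(s^2)$. Over this ring the de Rham homology of $A_s$ is canonically that of $A$. By Grothendieck--Messing theory, $\lambda$ lifts exactly where the composition
\[
\mathrm{Fil}(A)\xrightarrow{\lambda}\mathrm{Fil}(A)\subset H_1^{dR}(A_s)\to\mathrm{Lie}(A_s)
\]
vanishes. The first arrow is multiplication by $\bar\lambda$. The rest is $s$ times a unit, by the Kodaira--Spencer isomorphism. Hence $(f_\lambda)=(\bar\lambda s)$ modulo $s^2$.
\end{proof}

The factors of (\ref{product}) with $\phi\in\co$ therefore contribute a principal ideal to the divisor of the leading term.

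\begin{lemma}\label{lem:cotangent}
There are ideals $\fa$ and $\fb$ of $\co_H$ with $\fa^3=(j(A))$ and $\fb^2=(j(A)-1728)$, and $\mathcal L$ has the class of the divisor $\fa^2\fb$.
\end{lemma}

\begin{proof}
Locally $\fa$ and $\fb$ are generated by the values of $E_4$ and $E_6$ on the smooth model of $A$ over $W$. The identity $q\,dj/dq=-E_4^2E_6/\Delta$ shows that the section $dj$ of $\mathcal L$ has divisor $\fa^2\fb$ wherever forgetting the level structure is \'etale. This fails only at $w\mid\bar\fm$. There the forgetful map raises the Serre--Tate coordinate to the power $M$, and $dj$ acquires a factor $M$. So $dj$ has divisor $\fa^2\fb\cdot\bar\fm\co_H$, and $\bar\fm\co_H$ is principal by the principal ideal theorem.
\end{proof}

\subsection{The proper factors}

If $\ell$ is split then $\End(\bar x)=\co$. Otherwise $R=\End(\bar x)$ is an order of reduced discriminant $M\ell$ in the quaternion algebra ramified at $\ell$ and $\infty$. Let $\phi=\lambda+\phi^-\in R\smallsetminus\co$. The traces of the elements of $\co\phi$ are integers, so $\lambda\sqrt{-D}\in\co$. The sublattice $\co+\co\phi$ of $R$ has reduced discriminant $D\cdot Q(\phi^-)$. If $e$ is its index, then
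\begin{equation}\label{gz}
D\deg\phi=\norm(\lambda\sqrt{-D})+M\ell e .
\end{equation}
If $\deg\phi\le(M+1)/6$, then $6\ell\le D+D/M<D+1$, and so $\ell\le D/6$. If $\deg\phi=m$, then $\ell\le p$. Equality forces $e=1$ and $\lambda=\pm1/\sqrt{-D}$. In that case $\ord_pQ(\phi^-)=1$, and $\ord_wf_\phi(0)=1$ by \cite{Gr}.

\begin{lemma}\label{lem:count}
There is exactly one pair $(w,\phi)$ with $w\mid p$, $\phi\in\End(\bar x)$, $\deg\phi=m$, and $\lambda=1/\sqrt{-D}$.
\end{lemma}

\begin{proof}
Fix one $w\mid p$, with its order $R$, and put $B'=R\otimes\Q$. The orders attached to all the primes over $p$ are $R_t=B'\cap t\wh Rt^{-1}$, for $t\in G$; see \cite[Section III.7]{GZ2}. Comparing local invariants shows that $B'\cong\left(\frac{-D,\,-Mp}{\Q}\right)$. Hence $B'$ contains elements $\phi=1/\sqrt{-D}+\phi^-$ with $Q(\phi^-)=Mp/D$. By Hilbert's Theorem 90 they form one orbit under conjugation by $E^\times$.

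For each such $\phi$, the norm of $\phi$ and the traces on $\co\phi$ are integral. So $\co+\co\phi$ is an order of reduced discriminant $Mp$, and $\phi\in R_t$ if and only if $R_t=\co+\co\phi$. Now $\wh E^\times/\wh\Q^\times\wh\co^\times$ acts simply transitively on the orders of reduced discriminant $Mp$ containing $\co$. Indeed, locally there is one such order at an inert prime, and there are two at a ramified prime, exchanged by a uniformizer. At a split prime they are the vertices of an apartment of the tree, or its edges when the prime is $M$.

The pairs $(t,\phi)$ with $t\in\wh E^\times/\wh\Q^\times\wh\co^\times$ and $\phi\in R_t$ thus form a single orbit under $E^\times/\Q^\times$. This group acts freely on the first coordinate because $\co^\times=\{\pm1\}$. The lemma follows.
\end{proof}

\subsection{The explicit bounds}

\begin{proof}[Proof of Theorem \ref{BigB}]
Combining (\ref{product}), (\ref{gz}), and the three lemmas, we find that $(\fa^2\fb)^k$ is in the same class as $\fP\mathfrak C$, where $\fP$ is a prime over $p$ and $\mathfrak C$ is supported over nonsplit primes less than $p$. The same holds for every conjugate of this relation under $G$. By induction on $p$ and Lemma \ref{lem:inert}, the group $\Cl(H)$ is generated by the primes dividing $D$, the primes over the inert $p\le D/6$, and the conjugates of $\fa$ and $\fb$.

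If $D$ is prime to $6$, then $j(A)$ is a cube and $j(A)-1728$ is a square in $H$, by theorems of Weber \cite{Sch}. So $\fa$ and $\fb$ are principal, which gives the second assertion.

In general, at a prime dividing $\fa\fb$ the reduction of $A$ has an automorphism $\phi$ of order $3$ or $4$, and $\phi\notin E$. Hence $\ell$ is nonsplit, and the endomorphism ring of the reduction has reduced discriminant $\ell$. The argument for (\ref{gz}), with $M$ replaced by $1$, gives $\ell\le D\deg\phi=D$. This gives the first assertion.
\end{proof}

\end{document}
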